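# A one-page proof of non-asymptotic Bayesian minimax adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yano and Komaki constructed a prior for the Gaussian sequence model whose posterior contracts at the minimax rate over every Sobolev ellipsoid, uniformly in the ratio of the radius to the noise level. We prove their theorem using the Cauchy–Schwarz inequality, one Gaussian integral and the triangle inequality. No covering numbers, small-ball probabilities or high-probability bounds on the posterior denominator are needed. The proof gives explicit constants and an exponential bound at every deviation level. The constant in the contraction radius grows linearly with the smoothness, and we show that this growth is unavoidable for this prior.

## 1. The theorem

We observe $X\sim P_\mu=\bigotimes_{i\ge1}N(\mu_i,\varepsilon^2)$, with $\varepsilon>0$ known. The mean $\mu$ lies in a Sobolev ellipsoid

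$$
\mathcal E(\alpha,B)=\Big\{\mu\in\ell_2:\ \sum_{i\ge1}i^{2\alpha}\mu_i^2\le B^2\Big\}
$$

of unknown smoothness $\alpha>0$ and unknown radius $B\ge\varepsilon$. We write $\|\cdot\|$ for the $\ell_2$ norm and $\mathrm E_\mu$ for expectation under $P_\mu$.

Fix any $\eta,\gamma>0$. The prior $\Pi$ of Yano and Komaki [1] first draws independent positive integers $D$ and $K$ with mass functions

$$
M(d)=(1-e^{-\eta})e^{-\eta(d-1)},\qquad F(k)=(1-e^{-\gamma})e^{-\gamma(k-1)}.
$$

Given $(D,K)$, the coordinates of $\theta$ are independent, with

$$
\theta_i\sim N\big(0,\varepsilon^2(D/i)^{2K+1}\big)\quad(i\le D),\qquad \theta_i=0\quad(i>D).
$$

Put $T=(B/\varepsilon)^{2/(2\alpha+1)}\ge1$. Define the following constants, which depend only on $\alpha,\eta,\gamma$:

$$
\rho=\min\{\eta,\tfrac12\},\qquad
L=\lceil\alpha\rceil+2+\eta+\log\frac1{M(1)F(\lceil\alpha\rceil)},\qquad
C=\frac{34(L+3)}{\rho}.
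$$

**Theorem 1.** *For all $\alpha>0$, $0<\varepsilon\le B$, $\mu\in\mathcal E(\alpha,B)$ and $t\ge0$,*

$$
\mathrm E_\mu\,\Pi\big(\|\theta-\mu\|^2\ge\varepsilon^2t\mid X\big)\le4\exp(LT-\rho t/34).\tag{1}
$$

*In particular,*

$$
\mathrm E_\mu\,\Pi\Big(\|\theta-\mu\|^2/B^2\ge C(\varepsilon/B)^{4\alpha/(2\alpha+1)}\ \Big|\ X\Big)
\le\exp\big\{-(B/\varepsilon)^{2/(2\alpha+1)}\big\}.\tag{2}
$$

Inequality (2) is the main theorem of [1], for the same prior and the full range of all parameters. There it is stated with an unspecified $C$ and with right side $e^{-cT}$ for an unspecified $c>0$, both constants depending only on $\alpha,\eta,\gamma$.

## 2. Previous work and what is new

**The known proof.** The only previous proof of (2) that I know is the original one [1, Section 5 and Appendices B–C]. It follows the testing method of Ghosal, Ghosh and van der Vaart [2] and uses eight lemmas. It has two halves.

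* The numerator in Bayes' formula is bounded by restricting to a sieve, cutting the sieve into shells, covering each shell by balls, and testing each ball. The covering and testing lemmas are imported from [3] and [4].
* The denominator is bounded below with high probability in terms of the prior mass of a ball around $\mu$. That mass is estimated through a Gaussian shift inequality, the volume of a Euclidean ball and Stirling's formula.

**Other available methods.** The first half can be shortened by building a test from a projection estimator, as in Giné and Nickl [5] and Ray [6]. This leaves the second half in place: the small-ball estimate is a hypothesis of [6, Theorem 2.1]. Han [7] proves general non-asymptotic exponential bounds for hierarchical priors, assuming both local entropy and small-ball estimates. Johannes, Simoni and Schenk [8] obtain exact adaptive rates for a different hierarchical Gaussian sieve prior.

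**What is new.** The main contribution is the proof in Section 3. It compares the frequentist experiment with the Bayesian one through the second moment of their likelihood ratio. One component of the prior bounds this moment by a product of one-dimensional Gaussian integrals. That calculation replaces the entire second half above. The first half becomes a single triangle inequality, because $X-\mu$ is pure noise in one experiment and $X-\theta$ is pure noise in the other. No lemma from [1] and no general contraction theorem is used.

Sections 4 and 5 are not needed for Theorem 1. Section 4 deduces minimaxity of the posterior mean [1, Corollary 2] with an explicit constant. Section 5 shows that the order of $C$ in $\alpha$ is optimal, which appears to be new.

**Credit for ideas.** Transferring statements from the Bayesian marginal law to the true law goes back to Barron [9] and is developed as *remote contiguity* by Kleijn [10]. It is also the idea behind the planting trick of Achlioptas and Coja-Oghlan [11]. Our event $A'$ below is the rejection region of a projection test, as in [5, 6].

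## 3. Proof of Theorem 1

Dividing $X,\theta,\mu$ and $B$ by $\varepsilon$, we may assume from now on that $\varepsilon=1$.

Consider two laws for $(X,\theta,D,K)$.

* Under $\mathbb Q$, draw $(\theta,D,K)$ from the prior, and then draw $X\sim P_\theta$.
* Under $\mathbb P$, draw $X\sim P_\mu$, and then draw $(\theta,D,K)$ from the posterior given $X$.

The left side of (1) is $\mathbb P(\|\theta-\mu\|^2\ge t)$.

**Lemma 2.** *Let $\mu\in\ell_2$ and let $m,k$ be positive integers. Put $s_i=1+(m/i)^{2k+1}$ for $i\le m$, and $s_i=1$ for $i>m$. Then every event $A$ satisfies*

$$
\mathbb P(A)^2\le\frac{\mathbb Q(A)}{M(m)F(k)}\,\exp\Big\{(k+1)m+\sum_{i\ge1}\frac{\mu_i^2}{s_i}\Big\}.
$$

*Proof.* Take densities with respect to $P_0=\bigotimes_iN(0,1)$. Under $\mathbb P$, the density of $X$ is the Gaussian likelihood $p(x)=\exp(\sum_i\mu_ix_i-\|\mu\|^2/2)$. Let $q$ be its density under $\mathbb Q$. Under $\mathbb Q$, given $(D,K)=(m,k)$, the law of $X$ is $\bigotimes_iN(0,s_i)$. If $g$ is the density of this law, then $q\ge M(m)F(k)\,g>0$.

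The laws $\mathbb P$ and $\mathbb Q$ agree conditionally on $X$, so $d\mathbb P/d\mathbb Q=p(X)/q(X)$. By Cauchy–Schwarz,

$$
\mathbb P(A)^2\le\mathbb Q(A)\int\frac{p^2}{q}\,dP_0\le\frac{\mathbb Q(A)}{M(m)F(k)}\int\frac{p^2}{g}\,dP_0 .
$$

The last integral factorizes. The coordinates $i>m$ do not appear in $g$, and together they contribute $\exp(\sum_{i>m}\mu_i^2)$. Completing the square shows that each coordinate $i\le m$ contributes

$$
\sqrt{\frac{s_i}{2\pi}}\int_{\mathbb R}e^{-(x-\mu_i)^2+x^2/(2s_i)}\,dx
=\frac{s_i}{\sqrt{2s_i-1}}\,e^{\mu_i^2/(2s_i-1)}\le\sqrt{s_i}\,e^{\mu_i^2/s_i}.
$$

Finally, $m^m/m!\le e^m$ gives $\prod_{i\le m}s_i\le2^m(m^m/m!)^{2k+1}\le e^{2(k+1)m}$. ∎

*Proof of Theorem 1.* Take $k=\lceil\alpha\rceil$ and $m=\lceil T\rceil\le2T$. Then $s_i\ge(m/i)^{2\alpha}$ for every $i$, and $B^2=T^{2\alpha+1}\le m^{2\alpha+1}$. Hence

$$
\sum_{i>m}\mu_i^2\le\sum_{i\ge1}\frac{\mu_i^2}{s_i}\le m^{-2\alpha}B^2\le m.\tag{3}
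$$

Since $M(m)\ge M(1)e^{-\eta m}$, Lemma 2 gives

$$
\mathbb P(A)\le e^{Lm/2}\sqrt{\mathbb Q(A)}\le e^{LT}\sqrt{\mathbb Q(A)}\qquad\text{for every event }A.\tag{4}
$$

For an integer $n\ge m$, let

$$
A=\{D>n\}\cup\Big\{\sum_{i\le n}(X_i-\theta_i)^2\ge4n\Big\},\qquad
A'=\Big\{\sum_{i\le n}(X_i-\mu_i)^2\ge4n\Big\}.
$$

Outside $A\cup A'$ we have $\theta_i=0$ for $i>n$, so the triangle inequality in $\mathbb R^n$ and (3) give

$$
\|\theta-\mu\|^2<(2\sqrt n+2\sqrt n)^2+\sum_{i>n}\mu_i^2\le17n .
$$

The sum in $A$ has the $\chi^2_n$ law under $\mathbb Q$, and the sum in $A'$ has the $\chi^2_n$ law under $\mathbb P$. By Markov's inequality,

$$
\Pr(\chi_n^2\ge4n)\le e^{-n}\,\mathrm Ee^{\chi_n^2/4}=e^{-n}2^{n/2}\le e^{-n/2}.
$$

Thus $\mathbb P(A')\le e^{-n/2}$ and $\mathbb Q(A)\le e^{-\eta n}+e^{-n/2}\le2e^{-\rho n}$. By (4),

$$
\mathbb P\big(\|\theta-\mu\|^2\ge17n\big)\le\mathbb P(A)+\mathbb P(A')\le3e^{LT-\rho n/2}.
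$$

The final bound also holds for integers $0\le n<m$, since it then exceeds $1$. Taking $n=\lfloor t/17\rfloor$ proves (1), because $3e^{\rho/2}\le3e^{1/4}<4$.

At $t=CT$, the right side of (1) is $4e^{-3T}\le e^{-T}$. This is (2), because $\varepsilon^2T/B^2=(\varepsilon/B)^{4\alpha/(2\alpha+1)}$. ∎

**Remark.** The proof uses only that $F(k)>0$ for some $k\ge\alpha-\frac12$, and this $k$ need not be an integer. So the theorem holds for any law of $K$ with such an atom, with $k$ replacing $\lceil\alpha\rceil$ in $L$. This includes the priors with a fixed exponent, denoted $\mathrm S_M$ in [1].

## 4. The posterior mean

**Corollary 3.** *Let $\hat\theta$ be the posterior mean. For all $\alpha>0$ and $0<\varepsilon\le B$,*

$$
\sup_{\mu\in\mathcal E(\alpha,B)}\mathrm E_\mu\|\hat\theta-\mu\|^2
\ \le\ C\varepsilon^2T\ \le\
13\,C\,\inf_\delta\sup_{\mu\in\mathcal E(\alpha,B)}\mathrm E_\mu\|\delta-\mu\|^2,
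$$

*where the infimum is over all estimators.*

*Proof.* Again let $\varepsilon=1$. By (1), the variable $U=\rho\|\theta-\mu\|^2/34-LT-\log4$ satisfies $\mathbb P(U\ge u)\le e^{-u}$ for all $u\ge0$. Hence $\mathrm E_{\mathbb P}U\le1$, and Jensen's inequality gives

$$
\mathrm E_\mu\|\hat\theta-\mu\|^2\le\mathrm E_{\mathbb P}\|\theta-\mu\|^2\le\frac{34}{\rho}\,(LT+\log4+1)\le CT.
$$

The second inequality is the classical hypercube bound. Let $r=\lfloor T\rfloor\ge T/2$. Draw $\mu_1,\dots,\mu_r$ independently and uniformly from $\{-1,1\}$, and set the other coordinates to zero. Then $\mu\in\mathcal E(\alpha,B)$, since $r^{2\alpha+1}\le B^2$.

For $i\le r$, the more probable value of $\mu_i$ given $X$ is the sign of $X_i$. So every guess of $\mu_i$ is wrong with probability at least $\Phi(-1)>2/13$, where $\Phi$ is the standard normal distribution function. Whenever the sign of $\delta_i$ is wrong, $(\delta_i-\mu_i)^2\ge1$. The average risk of any $\delta$ is therefore at least $2r/13\ge T/13$. ∎

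## 5. The dependence on the smoothness is optimal

For fixed $\eta$ and $\gamma$, our constant satisfies $C=O(\alpha)$ as $\alpha\to\infty$. Lemma 2 also gives a lower bound of the same order.

**Proposition 4.** *Fix $\eta,\gamma>0$, $\alpha\ge50$ and $\varepsilon=1$. There is a sequence of radii $B\to\infty$ and means $\mu\in\mathcal E(\alpha,B)$ along which*

$$
\mathrm E_\mu\,\Pi\big(\|\theta-\mu\|^2\ge\alpha T/16\mid X\big)\to1.
$$

*Hence (2) fails if $C$ is replaced by $\alpha/16$, even with right side $e^{-cT}$ for any $c>0$.*

*Proof.* For an integer $n\ge2$, take $B^2=(4n)^{2\alpha+1}$, so that $T=4n$. Set

$$
\mu_1=n^\alpha,\qquad\mu_{2n}=\sqrt{\alpha n/4},\qquad\mu_i=0\ \text{ otherwise}.
$$

Then $\sum_ii^{2\alpha}\mu_i^2=n^{2\alpha}(1+4^\alpha\alpha n/4)\le B^2$, because $\alpha\le4^\alpha$. If $D<2n$, then $\|\theta-\mu\|^2\ge\mu_{2n}^2=\alpha T/16$. It therefore suffices to show that $\mathbb P(D\ge2n)\to0$ as $n\to\infty$.

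Let

$$
S=\Big\{X_1\ge n^\alpha/2,\ \ \sum_{i=2}^nX_i^2<4n\Big\},\qquad A=S\cap\{D\ge2n\}.
$$

Since $\mathbb P(S)\to1$, we need only show that $\mathbb P(A)\to0$. To bound $\mathbb Q(A)$, split according to $(D,K)$.

* The event $D>n^2$ has probability $e^{-\eta n^2}$.
* If $D\le n^2$ and $2K+1\le\alpha-1$, then $X_1$ is conditionally centered normal with variance at most $2n^{2\alpha-2}$. So $S$ has conditional probability at most $e^{-n^2/16}$.
* If $D\ge2n$ and $2K+1>\alpha-1$, then $X_2,\dots,X_n$ are conditionally independent centered normals with variances $\sigma_i^2\ge2^{\alpha-1}$. The conditional mean of $e^{-X_i^2}$ is $(1+2\sigma_i^2)^{-1/2}\le2^{-\alpha/2}\le e^{-\alpha/3}$. By Markov's inequality, $S$ has conditional probability at most $e^{4n-\alpha(n-1)/3}$.

Thus $\mathbb Q(A)=O(e^{(4-\alpha/3)n})$. Apply Lemma 2 with $m=2$ and $k=\lceil\alpha\log_2n\rceil$. Here $s_1\ge n^{2\alpha}$, so $\sum_i\mu_i^2/s_i\le1+\alpha n/4$. The remaining factor $e^{2(k+1)}/(M(2)F(k))$ is $e^{O(\log n)}$. Therefore

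$$
\mathbb P(A)^2\le\exp\{(4-\alpha/12)\,n+O(\log n)\}\to0,
$$

since $\alpha>48$. ∎
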